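\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\zd}{\mathbb{Z}^{d}}
\newcommand{\Ld}{\mathbb{L}^{d}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\rDT}{\widetilde{\mathrm{D}}}
\newcommand{\gap}{E^{(1)}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Lifshits constants for the Laplacian on subcritical\\ bond-percolation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Neumann, Pseudo-Dirichlet and Dirichlet Laplacians on
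bond-percolation graphs in $\zd$. Kirsch and M\"uller found the exponents of
their Lifshits tails in the non-percolating phase. We prove that every one of
these tails has an exact Lifshits constant, in all dimensions and for all
$p<p_c$. The essential case is the lower spectral edge of the Neumann
Laplacian, where the integrated density of states is shown to obey
$\ln[N(E)-N(0)]\sim-\alpha_{\rN}E^{-1/2}$. The constant equals
$\pi\ln(1/(\mu p))+o(1)$ as $p\downarrow0$, with $\mu$ the connective constant
of the lattice, and it vanishes as $p\uparrow p_c$.
\end{abstract}

\section*{Introduction}

Eigenvalues near a spectral edge of a random operator come from rare
configurations, and this makes the integrated density of states exponentially
small there. Such a Lifshits tail is described by an exponent, which reflects
the rough shape of the configurations, and by a constant, which measures their
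precise cost. For Laplacians on subcritical bond-percolation graphs, Kirsch and
M\"uller \cite{KiMu06} showed that the exponent is $d/2$ or $1/2$, depending on
the boundary condition and on the spectral edge. Their upper and lower bounds
carry different constants. Our main result closes this gap in every dimension
and in the whole non-percolating phase.

The results of \cite{KiMu06} have been extended in several directions; see
\cite{MuSt11} for a survey. The percolating phase is treated in \cite{MuSt07},
critical clusters in \cite{Sob}, Cayley graphs in \cite{AnVe09} and
Erd\H{o}s--R\'enyi graphs in \cite{KhKi06,HeMu26}. For tails with exponent
$d/2$, the constant is accessible through the work of Donsker and Varadhan
\cite{DoVa79}, Antal \cite{Ant95}, and Biskup and K\"onig \cite{BiKo01}. For the
tails with exponent $1/2$, the best results known to us are two-sided bounds
with unequal constants, except in the elementary case $d=1$. The analogous
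problem of matching constants for random walk on Galton--Watson trees is listed
as open in \cite{HeMu26}.

A cluster with spectral gap $L^{-2}$ needs only of the order of $L$ vertices.
Hence its branches, loops and windings all contribute to the constant. It also
attracts itself, because a closed edge between two of its vertices is paid for
only once, and attraction is a known obstacle to concatenation arguments
\cite{HaHe19}. We cut $k$ such clusters into pieces and connect corresponding
pieces in series, keeping almost all self-contacts. This divides the gap by
$k^2$ at a negligible extra cost. For $d\ge3$ the clusters are superimposed by
small translations. In the plane, where connections cannot cross, we reassemble
them from reflected boxes. The general scheme of concatenation and reflection
is that of Hammersley and Welsh \cite{HaWe62}. We also use a hierarchical
spanning tree in the spirit of \cite{AKPW95} and a count of trifurcations in the
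spirit of \cite{BuKe89}.

Section~\ref{defres} fixes the notation and states the results, the central one
being Theorem~\ref{main}. Section~\ref{proofs} contains the proofs.

\section{Definitions and Results}\label{defres}

\subsection{Bond-percolation graphs}

Each edge of the nearest-neighbour lattice $\Ld$ is open with probability
$p\in\,]0,1[$, independently of the others. The open edges form a random graph
$\mathcal G$ with vertex set $\zd$, and $\mathcal C_0$ is its component
containing the origin. We assume throughout that $p<p_c$, the percolation
threshold, with $p_c=1$ for $d=1$. Then the limit
\begin{equation}\label{zeta}
 \zeta(p):=-\lim_{n\to\infty}n^{-1}\ln\mathbb P(|\mathcal C_0|=n)
\end{equation}
exists and is positive, and $\zeta(p)\to0$ as $p\uparrow p_c$
\cite[Thms.~6.14 and 6.78]{Gri99}.

By a \emph{cluster} we mean a finite connected subgraph $G$ of $\Ld$. Sums over
clusters run over translation classes. Let $|G|$ be the number of vertices,
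$e(G)$ the number of edges and $i(G)$ the number of \emph{contacts}, that is, of
lattice edges with both endpoints in $G$. The probability that $G$ is a
component of $\mathcal G$ is its \emph{weight}
\begin{equation}\label{weight}
 w(G)=p^{e(G)}(1-p)^{2d|G|-e(G)-i(G)} .
\end{equation}

\subsection{Graph Laplacians}

For a subgraph of $\Ld$ with degree operator $D$ and adjacency operator $A$, the
Neumann, Pseudo-Dirichlet and Dirichlet Laplacians are
\[
 \Delta_{\rN}:=D-A,\qquad \Delta_{\rDT}:=2d-A,\qquad \Delta_{\rD}:=4d-D-A .
\]
The Neumann Laplacian of a cluster has the quadratic form
$\cD(f):=\sum_{[x,y]}(f(x)-f(y))^2$, where the sum is over the edges of $G$. For
$n=|G|\ge2$, its lowest non-zero eigenvalue is
\begin{equation}\label{fiedler}
 \gap(G)=\min_{f\text{ non-constant}}\frac{\cD(f)}{\min_{t}\sum_x(f(x)-t)^2}
 \ \ge\ \varepsilon_n:=4\sin^2\frac{\pi}{2n}.
\end{equation}
The inequality is Fiedler's \cite{Fie73}, and it is an equality for paths. The
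\emph{resistance} between two sets of vertices is $1/\min\cD(h)$, the minimum
being over all $h$ that equal $0$ on one set and $1$ on the other.

\begin{definition}
For $\rX\in\{\rN,\rDT,\rD\}$, the \emph{integrated density of states} is
$N_{\rX}(E):=\mathbb E\langle\delta_0,
1_{]-\infty,E]}(\Delta_{\rX}(\mathcal G))\delta_0\rangle$. We write
$N^-_{\rX}(E)$ for its left limit at $E$.
\end{definition}

Since all components are finite, translation invariance gives
\begin{equation}\label{clustersum}
 N_{\rX}(E)=\sum_G w(G)\,\#\{\text{eigenvalues of }\Delta_{\rX}(G)
 \text{ that are }\le E\}.
\end{equation}
We recall from \cite{KiMu06} that $N_{\rD}\le N_{\rDT}$ and
\begin{equation}\label{symm}
 1-N_{\rX}(4d-E)=N^-_{\rX'}(E)\quad\text{for }
 (\rX,\rX')=(\rN,\rD),\ (\rD,\rN),\ (\rDT,\rDT).
\end{equation}

\subsection{Results}

Let $v_d$ be the volume of the unit ball of $\mathbb R^d$, and $\lambda_d$ the
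lowest Dirichlet eigenvalue of $-\sum_\nu\partial_\nu^2$ in this ball. Put
$\alpha_{\rD}:=d\,v_d\lambda_d^{d/2}\ln(1/p)$.

\begin{theorem}\label{main}
Let $d\in\mathbb N$ and $p\in\,]0,p_c[$. There is a constant
$\alpha_{\rN}=\alpha_{\rN}(d,p)\in\,]0,\infty[$ such that, at the lower spectral
edge,
\begin{align}
 \lim_{E\downarrow0}E^{1/2}\ln[N_{\rN}(E)-N_{\rN}(0)]&=-\alpha_{\rN},
 \label{lowN}\\
 \lim_{E\downarrow0}E^{d/2}\ln N_{\rX}(E)&=-\alpha_{\rD}
 \qquad(\rX=\rDT,\rD),\label{lowD}
\end{align}
and, at the upper spectral edge,
\begin{align}
 \lim_{E\downarrow0}E^{1/2}\ln[N^-_{\rD}(4d)-N_{\rD}(4d-E)]&=-\alpha_{\rN},\\
 \lim_{E\downarrow0}E^{d/2}\ln[1-N_{\rX}(4d-E)]&=-\alpha_{\rD}
 \qquad(\rX=\rN,\rDT).
\end{align}
If $d\ge3$, there is also $c>0$ such that for all small $E>0$
\begin{equation}\label{rate}
 N_{\rN}(E)-N_{\rN}(0)\le\exp\{-(\alpha_{\rN}-E^{c})E^{-1/2}\}.
\end{equation}
\end{theorem}

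Let $\mu$ be the connective constant of $\Ld$, so that there are
$\mu^{n+o(n)}$ self-avoiding walks of $n$ steps from the origin.

\begin{theorem}\label{size}
For $d=1$ one has $\alpha_{\rN}=\pi\ln(1/p)$. For $d\ge2$ one has
\begin{equation}\label{smallp}
 \alpha_{\rN}=\pi\ln\frac1{\mu p}+o(1)\qquad\text{as }p\downarrow0,
\end{equation}
and, for all $p<p_c$,
\begin{equation}\label{nearpc}
 \pi\zeta(p)\le\alpha_{\rN}\le
 4\,\bigl|\zeta(p)\ln[p(1-p)^{2d}]\bigr|^{1/2}.
\end{equation}
In particular, $\alpha_{\rN}\to0$ as $p\uparrow p_c$.
\end{theorem}

\begin{remarks}
(i) The main theorem of \cite{KiMu06} follows by taking one more logarithm. For
$p>p_c$, \eqref{lowN} is replaced by a power law \cite{MuSt07}.

(ii) The new content lies in \eqref{lowN}. The limit \eqref{lowD} was
anticipated in \cite{MuSt07} for $\rX=\rDT$. It is close to the results of
\cite{Ant95}, and we deduce it from \cite{BiKo01} in a few lines.

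(iii) Laplace's method turns \eqref{lowN} into exact asymptotics for the annealed
return probability of the random walk on $\mathcal C_0$:
\[
 \lim_{t\to\infty}t^{-1/3}\ln\mathbb E\bigl[\langle\delta_0,
 \e^{-t\Delta_{\rN}}\delta_0\rangle-|\mathcal C_0|^{-1}\bigr]
 =-3(\alpha_{\rN}/2)^{2/3}.
\]

(iv) Paths determine the exponent $1/2$, but in general not the constant. For
$d\ge2$, the paths with $n$ vertices have total weight at most a constant times
$[(2d-1)p(1-p)^{d-1}]^n\le(1-\frac1{2d})^n$. By \eqref{nearpc}, their share in
$N_{\rN}(E)-N_{\rN}(0)$ is exponentially small when $p$ is close to $p_c$.

(v) We have no closed formula for $\alpha_{\rN}$ if $d\ge2$. By \eqref{smallp},
such a formula would determine $\mu$.
\end{remarks}

\section{Proofs}\label{proofs}

The letters $C,c$ denote positive constants that depend only on $d$ and $p$ and
may change from line to line. Define the non-increasing function
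\[
 Z(L):=\sum_{G:\ \gap(G)\le L^{-2}}w(G),\qquad L\ge1 .
\]
A straight path with $\lceil\pi L\rceil$ vertices shows that $Z(L)\ge\e^{-CL}$.
By \eqref{zeta} we can therefore fix $a$ such that
$\sum_{|G|>aL}|G|\,w(G)\le Z(L)/2$ for large $L$. Let $\mathfrak A_L$ be the set
of clusters with $\gap(G)\le L^{-2}$ and $|G|\le aL$. Its total weight is at
least $Z(L)/2$, its members satisfy $|G|\ge2L$ by \eqref{fiedler}, and
\eqref{clustersum} gives
\begin{equation}\label{NZ}
 Z(L)\le N_{\rN}(L^{-2})-N_{\rN}(0)\le(aL+1)Z(L).
\end{equation}
The following two lemmas carry the proof.

\begin{lemma}[Three or more dimensions]\label{key3}
Let $d\ge3$. For all large $L$ and all odd $k\le L^{c}$,
\[
 Z\bigl((1-CL^{-c})kL\bigr)\ge\bigl(Z(L)\,\e^{-CL^{1-c}}\bigr)^k .
\]
\end{lemma}

\begin{lemma}[Two dimensions]\label{key2}
Let $d=2$ and $\epsilon\in\,]0,1[$. For every sufficiently large $L$ there is
$k_0$ such that for all integers $k\ge k_0$
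\[
 Z\bigl((1-\epsilon)kL\bigr)\ge\bigl(Z(L)\,\e^{-\epsilon L}\bigr)^k .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{symm} and monotonicity, it suffices to treat the lower edge.

\emph{Neumann case.} Put $z(L):=-L^{-1}\ln Z(L)\le C$. From \eqref{zeta} and
\eqref{fiedler} we get $\liminf z\ge\pi\zeta(p)$. By \eqref{NZ} it remains to
show that $z$ converges. For $d=1$ all clusters are paths, and
$z(L)\to\pi\ln(1/p)$. For $d=2$, Lemma~\ref{key2} and the monotonicity of $Z$
give $\limsup z\le(z(L)+\epsilon)/(1-\epsilon)$ for all large $L$. Hence
$\limsup z\le\liminf z$.

For $d\ge3$, iterate Lemma~\ref{key3} with $k=3$. This produces scales
$L=L_0,L_1,\dots$ with $2\le L_{j+1}/L_j\le3$ and $z(L_j)\le z(L)+CL^{-c}$,
because the errors form a geometric series. Given a large $L'$, choose $j$ with
$L_j^{1+c/2}\le L'<L_{j+1}^{1+c/2}$. Apply the lemma at $L_j$ with the least odd
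$k$ such that $(1-CL_j^{-c})kL_j\ge L'$. Then $k\le L_j^c$ and $kL_j/L'\to1$ as
$L'\to\infty$, so that $\limsup z\le z(L)+CL^{-c}$. This proves convergence, and
also \eqref{rate} with a smaller $c$.

\emph{(Pseudo-) Dirichlet case.} A fully connected lattice ball of radius $R$
has weight $p^{(1+o(1))dv_dR^d}$. The rescaled ground state of the continuum
ball, taken as a trial function, shows that its lowest Dirichlet eigenvalue is
at most $(1+o(1))\lambda_dR^{-2}$. With \eqref{clustersum} this gives the lower
bound in \eqref{lowD}.

For the upper bound fix $\epsilon\in\,]0,1[$. Put $V(x):=\epsilon$ if one of the
$d$ edges $[x,x+e_\nu]$ is closed, and $V(x):=0$ otherwise. These variables are
i.i.d.\ and vanish with probability $p^d$. Let
$H_\epsilon:=(1-\epsilon)\Delta_{\rN}(\Ld)+V$ and
$u(t,\cdot):=\e^{-tH_\epsilon}1$. Theorem~1.2 of \cite{BiKo01}, in the case
$\gamma=0$ and combined with the Faber--Krahn inequality, states that
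\begin{equation}\label{BK}
 \ln\mathbb E\,u(t,0)=-(1+o(1))\min_{R>0}
 \bigl[t(1-\epsilon)\lambda_dR^{-2}+v_dR^d\ln p^{-d}\bigr],\qquad t\to\infty .
\end{equation}
In the quadratic form of $\Delta_{\rDT}$, an open edge $[x,y]$ contributes
$(\phi(x)-\phi(y))^2$. For $\phi\ge0$, a closed edge contributes
$\phi(x)^2+\phi(y)^2\ge(1-\epsilon)(\phi(x)-\phi(y))^2+\epsilon\phi(x)^2$.
Suppose that $\Delta_{\rDT}(\mathcal C_0)$ has an eigenvalue $\le E$ and that
$\mathcal C_0\subset\Lambda:=[-E^{-d},E^{-d}]^d\cap\zd$. Its normalised ground
state $\phi\ge0$ then obeys $\langle\phi,H_\epsilon\phi\rangle\le E$. Jensen's
inequality gives
$\e^{-tE}\le\langle\phi,\e^{-tH_\epsilon}\phi\rangle\le\sum_{x\in\Lambda}u(t,x)$.
Therefore
\[
 N_{\rDT}(E)\le\e^{-cE^{-d}}+|\Lambda|\,\e^{tE}\,\mathbb E\,u(t,0).
\]
Choose $t$ so that the minimum in \eqref{BK} is attained at
$R^2=(1-\epsilon)\lambda_d/E$. This yields
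$\limsup E^{d/2}\ln N_{\rDT}(E)\le-(1-\epsilon)^{d/2}\alpha_{\rD}$, and we let
$\epsilon\downarrow0$.
\end{proof}

\subsection{Skeletons}

We first reduce a cluster to a small tree of masses and resistances.

\begin{lemma}\label{tree}
Every cluster $G$ with $n$ vertices has a spanning tree $T$ such that, for every
$\tau\ge1$, at most $Cn\tau^{-1/(2d)}$ of the other edges close a cycle with $T$
of length greater than $\tau$.
\end{lemma}

\begin{proof}
Take the nested partitions of $\zd$ into cubes of side $2^j$, $0\le j\le n$, and
shift them all by one uniformly chosen vector. The $j$th partition cuts a given
edge with probability $2^{-j}$. So for some shift, the numbers $b_j$ of cut
edges of $G$ satisfy $\sum_j2^{j/2}b_j\le4dn$. Go through the edges in the order
of the first level at which they are uncut, taking those that are always cut
last. Keep an edge unless it closes a cycle. A discarded edge that is uncut at
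level $j$ closes a cycle within one cube, hence of length at most $2^{jd}$. Now
take the largest $j$ with $2^{jd}\le\tau$. (For $\tau\ge n$ there is nothing to
prove.)
\end{proof}

Fix such a tree $T$, a root, and an integer $K\le n$. As long as possible, mark a
lowest vertex whose remaining subtree has more than $n/K$ vertices, and detach
this subtree. Then mark the root and the branch points of the subtree of $T$
spanned by all marked vertices. We obtain a set $J$ of at most $2K+1$
\emph{junctions}. Each component of $T-J$ has at most $n/K$ vertices and is
adjacent to one or two junctions.

A \emph{piece} $P$ is such a component together with its edges to $J$, or an
edge of $T$ between two junctions. There are at most $CK$ pieces. Let $x_P,y_P$
be the junctions adjacent to $P$. If $x_P\ne y_P$, we call $P$ a \emph{link},
and the path from $x_P$ to $y_P$ in $T$ its \emph{backbone}.

We \emph{prune} $G$ by deleting all edges outside $T$ whose cycle is longer than
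$\tau$ or meets $J$. These are at most
\begin{equation}\label{pruned}
 Cn\tau^{-1/(2d)}+CK\tau^d
\end{equation}
edges. We may also delete further edges outside $T$. In the pruned cluster $G'$,
every remaining edge outside $T$ lies within one piece, and we add it to that
piece. Let $m_P$ be the number of non-junction vertices of $P$. Let $R_P$ be the
resistance between $x_P$ and $y_P$ in $G'$, with $R_P:=0$ if $x_P=y_P$. The
\emph{skeleton} consists of the labelled incidence pattern of junctions and
pieces and of the numbers $m_P$ and $\lfloor R_P\rfloor$. There are at most
$n^{CK}$ skeletons.

\begin{definition}\label{enl}
A cluster $H$ is a \emph{$(k,\eta)$-enlargement} of $G'$ if there are numbers
$\eta_P\ge0$ with $\sum_P\eta_P\le\eta n$ and the following property. Let
$\varphi:J\to\mathbb R$ satisfy $\varphi(x_P)=\varphi(y_P)$ whenever
$R_P\le\eta_P$. Then there is a function $g$ on $H$ with
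\[
 \cD(g)\le\sum_{P:\,R_P>\eta_P}
 \frac{(\varphi(y_P)-\varphi(x_P))^2}{k(R_P-\eta_P)},
\]
and there are disjoint sets $U_P$ of at least $k(m_P-\eta_P)$ vertices of $H$ on
which $g$ lies between $\varphi(x_P)$ and $\varphi(y_P)$.
\end{definition}

\begin{lemma}\label{gaplemma}
Let $G\in\mathfrak A_L$ and let $H$ be a $(k,\eta)$-enlargement of $G'$. If
$\xi:=\eta^{1/2}+K^{-1/2}+K/n\le c$, then $\gap(H)\le(1+C\xi)(kL)^{-2}$.
\end{lemma}

\begin{proof}
Deleting edges lowers the gap. So there is $f$ on $G'$ with $\sum f=0$,
$\sum f^2=n$ and $\cD(f)\le nL^{-2}$. By the Cauchy--Schwarz inequality along
paths, $|f|\le a$, and $f$ oscillates by at most $CK^{-1/2}$ on each piece. For
links put $\theta_P:=f(y_P)-f(x_P)$, so that $\sum\theta_P^2/R_P\le\cD(f)$. Let
$\varphi=f$ at the root, and define $\varphi$ elsewhere by
$\varphi(y_P)-\varphi(x_P)=(1-\eta_P/R_P)_+\theta_P$. On $J$ we then have
\[
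 |\varphi-f|\le\sum|\theta_P|(\eta_P/R_P)^{1/2}
 \le(\eta n\cD(f))^{1/2}\le a\eta^{1/2}.
\]
The corresponding $g$ satisfies $\cD(g)\le\cD(f)/k\le n/(kL^2)$. Its values on
$U_P$ are within $C\xi$ of every value of $f$ on $P$. The sum of $(g-t)^2$ over
$\bigcup U_P$ is thus minimal at some $|t|\le C$, and for such $t$ it is at
least
\[
 k\Bigl(\sum_{x\in G}(f(x)-t)^2-C\xi n\Bigr)\ge kn(1-C\xi).
\]
Now use the variational formula in \eqref{fiedler}.
\end{proof}

Both constructions below end with the same count. Let
$\mathfrak B\subset\mathfrak A_L$. Suppose that every $k$-tuple from
$\mathfrak B$ is turned into a cluster $H$ with $\gap(H)\le(L')^{-2}$. Suppose
also that at most $M$ vertices and edges are added or deleted, that at most $M$
contacts are destroyed, and that each $H$ arises from at most $\e^M$ tuples. New
contacts only increase \eqref{weight}, so
\begin{equation}\label{count}
 Z(L')\ge\e^{-CM}\Bigl(\sum_{G\in\mathfrak B}w(G)\Bigr)^k .
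\end{equation}

\subsection{Three or more dimensions}

Let $d\ge3$, let $n$ be large, and put $\kappa:=1/(10d)$ and
$\rho:=\lceil n^{1-2\kappa}\rceil$. Distances are taken in the maximum norm. The
next lemma connects two sets even if they are buried deep inside a graph.

\begin{lemma}[Wiring]\label{wiring}
Let $F$ be a subgraph of $\Ld$ with at most $2n^{1+\kappa}$ vertices. Let $B,B'$
be sets of $\rho$ vertices of $F$ whose union has diameter at most $10\rho$.
Then one can redraw $F$ in $\Ld$, with some edges subdivided, and add a
\emph{wire}. This is a graph that connects $B$ to $B'$ and meets the redrawn $F$
only in $B\cup B'$ and on edges incident to $B\cup B'$.

Vertices are moved by at most $Cn^{3/10}$. At most $C\rho$ vertices and edges are
added, and at most $C\rho$ contacts are destroyed. The operation can be undone
from a list of $C\rho$ coordinates and lengths.
\end{lemma}

\begin{proof}
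To \emph{stretch} by $t$ at the hyperplane $\{y_\nu=b\}$ means to translate all
vertices with $y_\nu>b$ by $te_\nu$ and to replace the broken edges by straight
paths. If the hyperplane contains $u$ vertices, this adds at most $tu$ vertices
and destroys at most $u$ contacts. Call a coordinate hyperplane \emph{heavy} if
it contains more than $\rho$ vertices. All graphs below have at most
$3n^{1+\kappa}$ vertices. So there are fewer than
$r:=\lceil3n^{3\kappa}\rceil$ heavy hyperplanes in each direction.

\emph{Step 1: Ports.} If some vertex of $B$ lies on two hyperplanes that are not
heavy, we call it the \emph{port} of $B$. Otherwise $B$ is covered by
$dr^{d-1}$ axis-parallel lines. One of them, say in direction $1$, contains at
least $\rho/(dr^{d-1})$ vertices of $B$. For one of these vertices, $x$, the
hyperplane $\{y_1=x_1\}$ contains at most $u:=\lceil Cn^{3/10}\rceil$ vertices.

Stretch there by $2u+1$. At most $u$ parallel paths cross the inserted layers.
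If none starts at $x$, add one from $x$ to the middle layer. In the first $u$
layers, move each of the other paths with $y_3\ge x_3$ sideways by $e_3$. Do this
for one path per layer, in the order of decreasing $y_3$, so that no collision
occurs. Reverse these moves in the last $u$ layers. In the middle layer, only the
path from $x$ has $y_3=x_3$. We can therefore attach to it a straight tail of
length $r$ in direction $2$. One vertex of the tail lies on a hyperplane in
direction $2$ that was not heavy. We take this vertex as the port. Its second
hyperplane is the middle layer.

Do the same for $B'$. This step adds $O(u^2+r)=o(\rho)$ vertices. Hence each port
lies on two hyperplanes with at most $2\rho$ vertices each.

\emph{Step 2: Joining the ports.} In each of the $d$ directions choose a
hyperplane that is not heavy, within distance $r$ of the first port. Stretch once
by $1$ at each of these hyperplanes and at those of the ports. A stretch at most
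doubles the population of any other hyperplane, so this costs $O(\rho)$. An
inserted hyperplane contains no edge of the graph, and its vertices subdivide
edges perpendicular to it. Thus a site on two inserted hyperplanes is vacant.

Let $z^*$ be the intersection of the inserted hyperplanes belonging to the $d$
chosen ones. Let $z$ be a port with directions $\nu,\nu'$. The site $z+e_\nu$ is
vacant or subdivides an edge at $z$. Go through it to $z+e_\nu+e_{\nu'}$. Then
change the coordinates to those of $z^*$ one at a time, leaving $\nu$ and $\nu'$
to the end. Since $d\ge3$, this path always stays on two inserted hyperplanes.
Its length is $O(\rho)$. The paths from the two ports, together with the parts
attached in Step~1, form the wire. The stretches and the list of added edges
determine the inverse operation.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key3}]
Normalise each $G\in\mathfrak A_L$ so that its lexicographically first vertex is
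the origin. With $n=|G|$, prune it using $K:=\lceil n^\kappa\rceil$ and
$\tau:=n^{1/(2d)}$. By \eqref{pruned}, at most $Cn^{1-c}$ edges are deleted. Sort
the clusters by $n$, by their skeleton and by the positions of their junctions.
One class $\mathfrak B$ has weight at least $Z(L)n^{-CK}$.

Let $G_1,\dots,G_k\in\mathfrak B$, where $k\le n^\kappa$ is odd. Translate them by
vectors of norm at most $\rho$ so that they become vertex-disjoint. For each
junction, place a \emph{hub}, that is, a straight path with $\rho$ vertices,
which starts within distance $\rho$ of the junction and avoids everything else.
All this can be done successively, since each placement excludes at most
$2n^{2+\kappa}<\rho^d$ vectors. Delete the pruned edges, the junctions and the
pieces with $m_P<\rho$.

In the $i$th copy of a remaining piece $P$, let $B^x_i$ and $B^y_i$ be connected
sets of $\rho$ vertices that contain the former neighbour of $x_P$ and of $y_P$,
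respectively. Use Lemma~\ref{wiring} to wire
\[
 \text{hub of }x_P\text{ to }B^x_1,\quad B^y_1\text{ to }B^y_2,\quad
 B^x_2\text{ to }B^x_3,\quad\dots,\quad B^y_k\text{ to hub of }y_P .
\]
For a deleted link, wire its two hubs to each other. There are at most $CkK$
wires. Together they move vertices by $O(n^{3/10+2\kappa})=o(\rho)$ and add
$O(kn^{1-\kappa})$ vertices. So the hypotheses of the lemma hold at every stage.
Let $H$ be the resulting cluster.

We check Definition~\ref{enl} for $G_1'$ with $\eta_P:=5\rho$. Let $g$ equal
$\varphi$ on the hubs, and let it be constant on each wire. If $R_P\le\eta_P$,
let $g$ be constant on all copies of $P$. Otherwise consider the potential of the
unit current through the $i$th copy, whose resistance is some $R\ge R_P-1$. This
potential changes by at most $1$ along each edge and has energy $R$. Truncate it
at the levels $\rho+1$ and $R-\rho-1$. It is then constant on $B^x_i$ and the
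edges incident to $B^x_i$, and likewise for $B^y_i$. The resistance between these
two regions is therefore at least $(R-2\rho-2)^2/R\ge R_P-\eta_P$. Subdivision
does not decrease it. Let $g$ change by $(\varphi(y_P)-\varphi(x_P))/k$ across
each of the $k$ copies. Thus $H$ is a $(k,Cn^{-\kappa})$-enlargement, and
Lemma~\ref{gaplemma} gives $\gap(H)\le(1+Cn^{-c})(kL)^{-2}$.

To recover the tuple from $H$, we undo the wirings, remove the hubs, assign the
components to the $k$ clusters, restore the deleted vertices and edges, and undo
the translations. This takes $O(kn^{1-c})$ integers of size $O(n^2)$. So
\eqref{count} applies with $M=Ckn^{1-c}\ln n$. Since $2L\le n\le aL$, the lemma
follows.
\end{proof}

\subsection{Two dimensions}

In the plane, clusters cannot be superimposed and wires cannot cross. We cut the
clusters into boxes and show that, in most boxes, the tree consists of parallel
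lanes. Boxes of the same type can then be connected in series by reflection. One
of the original clusters serves as a planar plan for the remaining connections.

\begin{proof}[Proof of Lemma~\ref{key2}]
Fix a large integer $q$ and put $\delta:=1/q$ and $K:=q$. The constants $C$ do
not depend on $q$, and $L$ is large depending on $q$. Let $G\in\mathfrak A_L$ have
$n$ vertices, with tree $T$ and junctions $J$.

\medskip
\emph{Step 1: Scales and boxes.} Let $T^+$ be the closed
$\frac14$-neighbourhood of $T$ in the maximum norm. Its boundary $\gamma$ is a
Jordan curve that makes $2(n-1)$ steps, two along each edge. Lengths on $\gamma$
are counted in steps. In each step $\gamma$ crosses exactly one line
$\{x_\nu=b\}$ with $b\in\frac12+\mathbb Z$. An \emph{excursion} is an arc between
two consecutive crossings of the same line. There are $2(n-1)$ excursions.

For $\tau\in\mathbb N$ put
\[
 M_1:=q\tau,\qquad M_2:=q^2\tau,\qquad s_j:=M_2^{10^j},\qquad
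 S=S(\tau):=s_{4M_2+2}.
\]
Let $\tau_1:=q^4$ and $\tau_{i+1}:=S(\tau_i)$. Among $\tau_1,\dots,\tau_{q^2}$
we can choose $\tau$ such that at most $2\delta^2n$ excursions have their length
in $]\tau,S]$. Call these excursions \emph{medium}. All the scales are bounded in
terms of $q$.

Tile the plane with \emph{boxes} of width $M_1$ and height $M_2$, bounded by a
grid of half-integer lines. A \emph{terminal} is an edge of $T$ that is cut by
the grid. At each terminal, $\gamma$ has two \emph{crossings} of the grid. A
crossing is \emph{irregular} if
\begin{itemize}
\item[(a)] it lies within distance $2\tau$ of a corner of a box, or
\item[(b)] it is an end of a medium excursion, or
\item[(c)] it is an end of an arc of length at least $S/2$ between two
consecutive crossings of vertical grid lines.
\end{itemize}
Otherwise it is \emph{regular}. Let $t_Q$ be the number of terminals of the box
$Q$, and $t_Q'$ the number of those on its horizontal sides.

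Shift the grid uniformly at random. The expected numbers of crossings of kinds
(a), (b), (c) are at most $Cn\tau/(M_1M_2)$, $C\delta^2n/M_1$ and $Cn/S$. A cycle
of length at most $\tau$ is cut with probability at most $2\delta$. By Markov's
inequality we can fix a position of the grid for which
\begin{equation}\label{grid}
 \sum_Qt_Q\le\frac{Cn}{M_1},\qquad\sum_Qt'_Q\le\frac{Cn}{M_2},\qquad
 \#\{\text{irregular crossings}\}\le\frac{C\delta n}{M_2},
\end{equation}
at most $Cn/M_1$ contacts are cut, and at most $C\delta n$ edges outside $T$ close
a cycle of length at most $\tau$ that is cut. Prune $G$ with this $\tau$, and
delete the latter edges as well. At most $C\delta n$ edges are lost, and every
terminal is a bridge of $G'$. The components of $G'$ within a box are called
\emph{strands}.

\medskip
\emph{Step 2: Leaves and lanes.} Let $Q$ be a box that meets $T$. The components
of $\gamma\setminus Q$ are its \emph{outer arcs}. There are $t_Q\le4M_2$ of them.
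So for some $j=j(Q)\le4M_2$, no outer arc has its length in $]s_j,s_{j+1}]$.
Write $s:=s_j$. An outer arc is \emph{short} if its length is at most $s$, and
\emph{long} otherwise; a long arc has length greater than $s^{10}$.

Each short arc, together with an interval of $\partial Q$, bounds a \emph{pocket}
outside $Q$. The union of $Q$ and its pockets is a disc of diameter $O(s)$. It
contains $O(s^2)$ steps of $\gamma$, so no long arc lies in a pocket. Let
$\widetilde Q$ be a slightly larger closed disc. Then $\gamma\cap\widetilde Q$
consists of disjoint cross-cuts, the \emph{leaves}, which are the parts of
$\gamma$ between consecutive long arcs. The first and the last crossing of
$\partial Q$ on a leaf are its \emph{stubs}.

Call $Q$ \emph{good} if its distance from $J$ exceeds $S$ and no component of
$\widetilde Q\setminus\gamma$ borders on three leaves. We claim that the other
boxes contain at most $C\delta n$ vertices.

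The boxes near $J$ contain a bounded number of vertices. If a component borders
on three leaves, it contains a tripod with its feet on these leaves. Any two of
the feet are more than $s^{10}$ steps apart along $\gamma$, in both directions.
Now $m$ disjoint tripods on the same side of a Jordan curve cut off at least $m$
disjoint arcs, each of which joins two feet of one tripod. So for fixed $j$, at
most $4ns^{-10}$ of the discs in question can be pairwise disjoint. Each disc
meets $O(s^2)$ others with the same $j$, and each box has at most $s^2$ vertices.
Summing $Cns_j^{-6}$ over $j$ proves the claim.

In a good box the leaves are parallel: some arc in $\widetilde Q$, the
\emph{transversal}, crosses each leaf exactly once. The stubs form two cyclic
intervals, called \emph{in} and \emph{out}, and each leaf has one stub of each
kind. The components of $\widetilde Q\cap T^+$ are the \emph{lanes}. Each lane
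borders on one or two leaves and belongs to a single piece.

\medskip
\emph{Step 3: Regular leaves.} Consider an outer arc with a regular end. The
excursion that starts there is not medium. If its length is at most $\tau$, then
by (a) it returns to the same side of $Q$, and so it coincides with the arc. We
call such an arc \emph{tiny}. Otherwise the arc is long and stays beyond the line
of that side for $S$ steps. Hence a leaf without irregular crossings of
$\partial Q$ has only tiny short arcs, and its length is at most
$\Lambda:=CM_2^2$. Call such a leaf \emph{regular} if its stubs lie on different
sides of $Q$, and a \emph{tip} if they lie on the same side.

There are at most $C\Lambda n/S$ tips in all boxes together. To see this, consider
the tips with stubs on a left side that start within a given window of $S/2$
steps. Pick one whose side lies on the leftmost line. For $S$ steps before and
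after this tip, $\gamma$ is to the left of that line. So all the other tips start
on this one, and there are at most $\Lambda$ of them. The other three sides are
treated alike.

For a good box $Q$, let $b_Q$ be the number of short arcs that are not tiny plus
the number of leaves that are not regular. Then $b_Q\le Ct_Q$, and \eqref{grid}
gives
\begin{equation}\label{exceptional}
 \sum_Qb_Q\le C\delta n/M_2 .
\end{equation}

\emph{Claim.} On each side of a good box, all stubs of regular leaves are of the
same kind. After interchanging the names if necessary, they are in-stubs on the
left side and out-stubs on the right side.

Disregard all leaves that are not regular. At each of the two places where the
kind changes, the two neighbouring stubs belong to the same leaf. They therefore
lie on different sides, which proves the first assertion.

Suppose that the left and the right side both carry stubs of the same kind. The
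stubs of the other kind form an interval, so they lie on a single horizontal
side, say the top. Then one leaf $\ell$ joins the left side to the top, and
another leaf $\ell'$ joins the right side to the top. The top stub of $\ell$ is
to the left of that of $\ell'$.

Follow $\gamma$ along $\ell$ and beyond its top stub. It stays above the line of
the top side for $S$ steps. Its last crossing of a vertical grid line before the
stub lies on $\ell\cap\partial Q$ and is regular. By (c), $\gamma$ meets a
vertical grid line again within $S/2$ steps. This is not the line of the left
side. Otherwise the excursion that starts at the last crossing of that line on
$\ell$ would be medium: it is longer than $\tau$ because it passes the top stub,
and it is not longer than $\Lambda+S/2\le S$. So $\ell$ continues through the
half-strip above $Q$ to its right wall. By symmetry, $\ell'$ continues through
this half-strip to its left wall. These two arcs must intersect, which is
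impossible. The claim is proved.

\medskip
\emph{Step 4: Cells.} For a good box $Q$ we draw disjoint curves outside $Q$.
Replace each short arc by a curve that follows the interval of $\partial Q$ at
its pocket. From each in-stub draw a ray to the left, and from each out-stub a ray
to the right, as follows. For a regular leaf, the ray from a vertical side is
horizontal. The ray from a horizontal side leaves vertically and then turns
once. By the claim, these rays can be chosen disjoint. If there is no regular
leaf, we first draw the two rays of an arbitrary leaf, with a bounded number of
turns. Every other ray follows $\partial Q$ to a neighbouring ray of its own kind
and then runs alongside it.

The exterior of $Q$ consists of two half-strips, above and below $Q$, and two
half-planes, to the left and to the right. Each curve splits into a bounded number
of arcs in these four regions. We realise the curves as lattice paths, called
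\emph{wires}. The two wires at a terminal both begin with the terminal edge.

\begin{itemize}
\item In a half-strip there are $O(t_Q'+b_Q)$ arcs. Give each its own row, in the
order of nesting, and join it vertically to its terminals. Each arc then has
length $O(M_1+t'_Q+b_Q)$.
\item In a half-plane there are $O(t_Q+b_Q)$ arcs. Draw a bounded arc as a
rectangular bracket whose depth is its level of nesting. A tiny arc spans at most
$\tau+1$ rows. Only $O(b_Q)$ bounded arcs are not tiny, and they span $O(M_2)$
rows. Hence all depths are $O(\tau+b_Q)$. Draw the unbounded arcs horizontally and
stop them at a common depth of this order. Their endpoints are the \emph{exits}.
\end{itemize}
Two wires meet only if they share a terminal. Since $t_Q'\le2M_1$ and
$t_Q,b_Q\le CM_2$, the total length of the wires is at most
$C(t_Q\tau+t_Q'M_1+b_QM_2)$. By \eqref{grid} and \eqref{exceptional}, the sum over
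all good boxes is at most $C\delta n$.

The strands of $Q$ and the wires form the \emph{cell} of $Q$. Its components
correspond to the lanes. Indeed, each strand and each wire belongs to one lane,
each leaf traces a walk in the cell from a left exit to a right exit, and two
leaves of the same lane share a terminal. The components appear at the left and at
the right exits in the order of the lanes along the transversal.

The segment of $\partial Q$ between the two crossings of a terminal cuts its lane
in two. So every terminal is a bridge of the cell. Suppose that the terminal lies
on a backbone. As $Q$ is far from $J$, its two crossings are more than $S$ steps
apart along $\gamma$ in both directions, and so they lie on different leaves. This
bridge therefore separates the left exits of its component from the right exits.
Define the resistance of a strand on a backbone to be that between the two
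vertices where the backbone enters and leaves it. The series law now gives:
\begin{equation}\label{series}
 \parbox{0.82\textwidth}{The resistance between the left and the right exits of a
 component is at least the sum of the resistances of its backbone strands.}
\end{equation}

\medskip
\emph{Step 5: Assembly.} The \emph{type} of a good box records, up to translation,
its terminals, their partition into strands, its wires, the piece of each strand,
and which terminals lie on backbones. The number of types is bounded in terms of
$q$.

Sort the clusters of $\mathfrak A_L$ by $n$, $\tau$, the skeleton, the family of
boxes they meet, the terminals of these boxes, and the good boxes with their
types. The boxes form a connected family of $O(n/M_1)$ members. The terminals,
partitions and labels allow $(KM_2)^{Cn/M_1}\le\e^{C\delta n}$ choices. The wires
are connected graphs rooted at terminals, of total size $O(\delta n)$, and allow
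$\e^{C\delta n}$ choices. So one class $\mathfrak B$ has weight at least
$Z(L)\e^{-C\delta n}$.

Call a box \emph{used} if it is good and its type occurs more than $\sqrt n$ times.
The unused boxes contain at most $C\delta n$ vertices. Fix $G_0\in\mathfrak B$.
Since $n$ is large, we can choose in $G_0$ one representative box of each used
type so that the discs $\widetilde Q$ are disjoint.

Let $G_1,\dots,G_k\in\mathfrak B$. For each used type, place all cells of this type
from $G_1,\dots,G_k$ side by side, in a fixed order. Reflect every second cell in
a vertical line. Then facing exits match, and we join them. This gives a
\emph{ribbon}, whose components, the \emph{chains}, correspond to the lanes of the
representative box.

We first assemble the ribbons as a plane graph, using the disc $T^+$ of $G_0$.
Draw each ribbon in a thin neighbourhood of the transversal of its representative,
with every chain in its own lane. A lane with two leaves is cut by the transversal
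along a chord of $T^+$, and its chain leads from one side of this chord to the
other. A lane with one leaf is entered but not cut. Remove these neighbourhoods
from $T^+$. In each remaining component draw a tree of degree at most three that
joins all the exits on its boundary. The result is a connected plane graph. If we
contract these trees to points and the chains to edges, we obtain the tree dual to
the chords, with a loop for each lane with one leaf.

Next we draw this graph in $\mathbb L^2$. In this paragraph the implied constants
may depend on $\mathfrak B$. A ribbon has $O(k)$ cells. Break it into rows of
$\lceil\sqrt k\rceil$ cells, rotate every second row by $\pi$, and join consecutive
rows by nested U-turns. It then fits into a square of side $O(\sqrt k)$, at the
cost of $O(\sqrt k)$ further vertices. The graph outside the ribbons has bounded
size. Take a rectilinear drawing of it, with squares in place of the ribbons,
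dilate it by a factor of order $\sqrt k$, and insert the folded ribbons. This again
needs $O(\sqrt k)$ vertices. We obtain a cluster $H$ whose layout depends only on
$\mathfrak B$ and $k$.

We check Definition~\ref{enl} for $G_0'$. Let $\eta_P$ be $2$ plus the average,
over $i=1,\dots,k$, of the number of terminals and of vertices in unused boxes in
the piece $P$ of $G_i'$. Then $\sum_P\eta_P\le C\delta n$. The chains of $P$
contain at least $k(m_P-\eta_P)$ vertices.

Now let $P$ be a link, and consider the chains that contain backbone strands of
$P$. Their chords separate $x_P$ from $y_P$ in $T^+$, by the last paragraph of
Step~4. In each $G_i'$ the terminals are bridges, so the backbone strands of $P$
are in series. By \eqref{series}, the resistances of these chains add up to at
least $k(R_P-\eta_P)$. Distribute $\varphi(y_P)-\varphi(x_P)$ over these chains in
proportion to their resistances, and interpolate harmonically within them. Let $g$
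be constant on all other chains and on the trees, and equal to $\varphi$ on the
tree of the component that contains the root. On the chains of any piece $P$, the
values of $g$ lie between $\varphi(x_P)$ and $\varphi(y_P)$. Thus $H$ is a
$(k,C\delta)$-enlargement, and Lemma~\ref{gaplemma} gives
$\gap(H)\le(1+C\delta^{1/2})(kL)^{-2}$.

For large $k$, at most $C\delta kn$ vertices and edges have been added or deleted,
and at most $C\delta kn$ contacts have been destroyed. The cluster $H$ determines
the strands in all used boxes. For each $i$, the strands in the unused boxes are
rooted at known terminals and allow $\e^{C\delta n}$ choices. The pruned edges form
a set of at most $C\delta n$ among $2n$ contacts and allow
$\e^{C\delta\ln(1/\delta)n}$ choices. So \eqref{count} applies with
$M=C\delta\ln(1/\delta)kn$. Since $n\le aL$, the lemma follows on taking $q$ large.
\end{proof}

\subsection{The size of the constant}

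For small $p$ we need a stable form of \eqref{fiedler}.

\begin{lemma}\label{stable}
A cluster $G$ with $n\ge3$ vertices and graph diameter $n-1-j$ obeys
$\gap(G)\ge\varepsilon_n(1+c_0(j/n)^3)$, where $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $f$ be a normalised eigenfunction for $\gap(G)$. Number the vertices so that
$f_1\le\dots\le f_n$. Let $n_i\ge1$ be the number of edges between
$\{1,\dots,i\}$ and its complement. Then $\gap(G)\ge\sum_in_i(f_{i+1}-f_i)^2$. If
$n_i=1$, the edge in question lies on every path from $1$ to $n$. Different such
$i$ give different edges, because $G$ is connected. Hence $I:=\{i:n_i\ge2\}$ has at
least $j$ elements.

Let $\cD_0$ be the quadratic form of the path $1,\dots,n$, and $\cD_I$ its part
with $i\in I$. Write $f=\beta\phi+\psi$, where $\phi$ is the normalised
eigenvector of $\cD_0$ for $\varepsilon_n$ and $\psi\perp1,\phi$. The next
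eigenvalue is at least $2\varepsilon_n$, so
\[
 \gap(G)\ge\cD_0(f)+\cD_I(f)\ge\varepsilon_n+\tfrac12\cD_0(\psi)+\cD_I(f).
\]
If $\beta^2<\frac12$, then $\cD_0(\psi)\ge\varepsilon_n$ and we are done.
Otherwise the last two terms add up to at least
$\frac13\cD_I(f-\psi)\ge\frac16\cD_I(\phi)$. Finally,
$\cD_I(\phi)=\frac{2\varepsilon_n}{n}\sum_{i\in I}\sin^2(\pi i/n)$ is at least an
absolute constant times $\varepsilon_n(j/n)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{size}]
The case $d=1$ and the lower bound in \eqref{nearpc} were obtained in the proof of
Theorem~\ref{main}. Put $b:=-\ln[p(1-p)^{2d}]$.

Take two clusters with $m$ vertices each. Join the lexicographically last vertex
of one to the first vertex of the other by a straight path of $m'$ edges in
direction $1$. The trial function that equals $\pm1$ on the two clusters and is
linear on the path gives $\gap\le2/(mm')$. By \eqref{zeta}, these graphs have total
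weight at least $\exp\{-2\zeta(p)m-bm'-o(m)\}$. Optimising under the constraint
$mm'\ge2L^2$ yields the upper bound in \eqref{nearpc}.

Put $\ell:=\ln(1/(\mu p))$. The self-avoiding paths with $n=\lceil\pi L\rceil$
vertices have total weight at least $\mu^{n+o(n)}\e^{-bn}$. Hence
$\alpha_{\rN}\le\pi\ell-2d\pi\ln(1-p)$.

Conversely, a cluster with $n$ vertices and diameter $n-1-j$ has a spanning tree
that contains a path with $n-j$ vertices. There are at most $\mu^{n+o(n)}$ such
paths. Exploring the adjacent edges in a fixed order shows that each path lies in
at most $\binom{2dn}{j}\le\e^{nh(j/n)}$ such trees, where
$h(x):=x\ln(2d\e/x)$. Each tree is open with probability $p^{n-1}$. So these
clusters have total weight at most $\exp\{-n(\ell-h(j/n))+o(n)\}$. By
Lemma~\ref{stable}, they belong to $\mathfrak A_L$ only if
$n\ge\pi L(1+c_0(j/n)^3)^{1/2}$. Summing over $j\le n\le aL$, we get for small $p$
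\[
 \alpha_{\rN}\ge\pi\min_{0\le x\le1}(1+c_0x^3)^{1/2}(\ell-h(x)).
\]
As $\ell\to\infty$, the minimiser tends to $0$. The minimum is therefore at least
$\ell-o(1)$, which proves \eqref{smallp}.
\end{proof}

\end{document}
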